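\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ha}{\mathbb{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\begin{center}
{\Large\bf Rogosinski's lemma for univalent functions\\[3mm]
and Koebe's square root}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12.5cm}
{\bf Abstract.} {\small
Roth and Schlei{\ss}inger used Loewner's theory to determine the values that
normalized univalent self-maps of the unit disk can take at a given point.
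We give an elementary proof of their theorem. Both inclusions come from
iterating the square root step in the textbook proof of the Riemann mapping
theorem. We also obtain their result for the upper half-plane from one explicit
family of slit maps.}
\end{minipage}
\end{center}

\section{Results: the unit disk}

Let $\D$ be the open unit disk, and consider the holomorphic maps
$f:\D\to\D$ with $f(0)=0$ and $f'(0)\ge0$. Rogosinski's lemma \cite{Rog}
refines the Schwarz lemma by identifying all values that such maps take at a
point $z_0\in\D$. This note concerns the subclass $\U$ of \emph{univalent} maps
and its region of values
\[
\V(z_0):=\{f(z_0) : f\in\U\}.
\]
The region is best described through the hyperbolic distance from the origin,
\[
\rho(z):=\mathrm{d}_{\D}(0,z)=\log\frac{1+|z|}{1-|z|}
=\int_0^{|z|}\frac{2\,dx}{1-x^2}\,.
\]

\begin{theorem}[Roth and Schlei{\ss}inger \cite{RS}]\label{thm:disk}
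For every $z_0\in\D$,
\[
\V(z_0)\cup\{0\}=\bigl\{z=|z|e^{i\varphi}\in\D : \varphi\in\R,\
|\varphi-\arg z_0|\le\rho(z_0)-\rho(z)\bigr\}.
\]
\end{theorem}

The proof in \cite{RS} rests on Loewner's theorem \cite{Loe} that the maps
generated by his differential equation are dense in $\U$. The classical proof of
that theorem requires the Riemann mapping theorem, Carath\'eodory's kernel
theorem, approximation by slit maps and a study of their boundary behaviour;
see \cite[Chapter 3]{Dur}. The boundary of $\V(z_0)$ is then found in \cite{RS}
by solving the equation for two optimal controls.

Our purpose is to prove Theorem \ref{thm:disk} without any of this. We use only
the Schwarz lemma, holomorphic square roots, and the theorems of Montel and
Hurwitz. The argument, given in Section \ref{sec:disk}, works with the Blaschke
products
\[
w\mapsto w\,\frac{\kappa w+t}{1+t\kappa w}\,,\qquad |\kappa|=1,
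\]
where $t<1$ is close to $1$. Every $f\in\U$ is a finite composition of these
maps, up to a factor close to the identity. Conversely, every such composition
is univalent on almost the whole disk. One identity shows that each map turns a
point about the origin by at most the amount by which it lowers $\rho$, up to a
small relative error, and that every ratio in $[-1,1]$ is available.
The theorem follows by summation.

\begin{remark}[Origin of the ideas]
The square root step and its iteration are due to Carath\'eodory and Koebe; see
\cite[Chapter 8 and its appendix]{Rem}. In Koebe's osculation method one takes
the root at an omitted point nearest to the origin, to make each step large. We
take it on a fixed circle close to $\partial\D$, so that all steps are small and
have the same derivative at $0$. We are not aware of an earlier use of this
choice to determine a region of values.

Building a conformal map from small steps is Loewner's idea \cite{Loe}, and to
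first order in $1-t$ the Blaschke products above are steps of his equation.
Discrete versions of that equation also occur in numerical conformal mapping
\cite{MR}. The comparison of $\arg w$ with $\rho(w)$ is taken from \cite{RS}:
Lemma \ref{lem:sum} below is a discrete counterpart of the differential
inequality used there. No result of these works is used in our proofs.
\end{remark}

\begin{remark}[Related results]
For univalent functions with $f(0)=0$ and $f'(0)=1$, the sharp bound for
$\arg(f(z_0)/z_0)$ is due to Grunsky \cite{Gru}, and Goluzin \cite{Gol} derived
it from Loewner's equation. The bounded case was studied by Janowski \cite{Jan}
and by Goryainov and Gutlyanski\u{\i} \cite{GG}. Koch and Schlei{\ss}inger
\cite{KS} refined Theorem \ref{thm:disk} by prescribing $f'(0)$, and Gumenyuk
and Prokhorov \cite{GP} treated maps with two boundary fixed points. These last
two papers combine Loewner's method with Pontryagin's maximum principle.
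\end{remark}

\section{Results: the upper half-plane}

Let $\Ha:=\{z\in\C:\Im z>0\}$. We write $\U_\infty$ for the class of univalent
maps $g:\Ha\to\Ha$ with the hydrodynamic normalization: $g(z)-z\to0$ as
$z\to\infty$ in each sector $|\arg z-\pi/2|<\beta$ with $\beta<\pi/2$.

\begin{theorem}[Roth and Schlei{\ss}inger \cite{RS}]\label{thm:half}
For every $z_0\in\Ha$,
\[
\{g(z_0):g\in\U_\infty\}=\{w\in\C:\Im w>\Im z_0\}\cup\{z_0\}.
\]
\end{theorem}

In \cite{RS} these values are reached by solving the chordal Loewner equation.
We show in Section \ref{sec:half} that a single square root is enough: each
value other than $z_0$ is attained by a map onto $\Ha$ minus a vertical segment.

\section{Proofs: the unit disk}\label{sec:disk}

For $-1<x<1$ let $T_x(w):=(w+x)/(1+xw)$. This is an automorphism of $\D$ with
inverse $T_{-x}$. Given $0<s<1$, put
\[
t:=\frac{2s}{1+s^2}\in(s,1),\qquad
B_\kappa(w):=w\,T_t(\kappa w)\quad(|\kappa|=1).
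\]
Then $B_\kappa'(0)=t$, and $|B_\kappa(w)|<|w|$ for $0<|w|<1$. Up to
automorphisms, $B_\kappa$ is the squaring map:
\begin{equation}\label{eq:square}
T_{s^2}\bigl(\kappa B_\kappa(w)\bigr)=T_s(\kappa w)^2 .
\end{equation}
Indeed, with $\zeta=\kappa w$, both sides equal
$(\zeta^2+2s\zeta+s^2)/(1+2s\zeta+s^2\zeta^2)$.

\subsection{The basic factorization}

\begin{lemma}\label{lem:factor}
Let $0<s<1$.
\begin{itemize}
\item[(a)] Each $B_\kappa$ maps the disk $s\D$ injectively into itself.
\item[(b)] Each $f\in\U$ can be written as
$f=B_{\kappa_n}\circ\dots\circ B_{\kappa_1}\circ g$, where $n\ge0$, $g\in\U$
and $g'(0)\ge s^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The image $T_s(s\D)$ is the disk with diameter $(0,t)$. Squaring is
injective there, so \eqref{eq:square} gives the claim.

(b) Suppose that $f'(0)<s^2$. Then $f$ omits a point $-\overline{\kappa}s^2$ of
the circle $|w|=s^2$. Otherwise the simply connected domain $f(\D)$ would
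contain $s^2\D$, and the Schwarz lemma for $w\mapsto f^{-1}(s^2w)$ would give
$f'(0)\ge s^2$. Thus $T_{s^2}(\kappa f)$ has no zeros, and it has a holomorphic
square root $h:\D\to\D$ with $h(0)=s$. Put $f_1:=\overline{\kappa}\,T_{-s}(h)$.
By \eqref{eq:square} we have $f=B_\kappa\circ f_1$. Hence $f_1\in\U$ and
$f_1'(0)=f'(0)/t$.

Now repeat with $f_1$ in place of $f$. Each step multiplies the derivative at
$0$ by the same factor $1/t>1$, so after finitely many steps this derivative is
at least $s^2$.
\end{proof}

\subsection{The basic estimate}

Fix $z_0\in\D\setminus\{0\}$ and let $|z_0|<s<1$. We write $o(1)$ for any
quantity whose modulus has a bound that depends only on $s$ and $z_0$ and tends
to $0$ as $s\to1$. In particular, the bound does not depend on the number $n$ of
steps below.

\begin{lemma}\label{lem:sum}
Let $0<|w_0|\le|z_0|$, and for $k=1,\dots,n$ let
\[
w_k:=B_{\kappa_k}(w_{k-1}),\qquad
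\sigma_k:=\frac{\Im(\kappa_kw_{k-1})}{|w_{k-1}|}\in[-1,1].
\]
Then $w_k/w_{k-1}=1+o(1)$ and, modulo $2\pi$,
\begin{equation}\label{eq:sum}
\arg\frac{w_n}{w_0}
=\sum_{k=1}^n\sigma_k\bigl(\rho(w_{k-1})-\rho(w_k)\bigr)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
The moduli $|w_k|$ decrease, and they are positive because $t>|z_0|$. Fix $k$
and put $\zeta:=\kappa_kw_{k-1}$, $r:=|w_{k-1}|$ and $r':=|w_k|$. Then
\[
m:=\frac{w_k}{w_{k-1}}=T_t(\zeta)=1-(1-t)\frac{1-\zeta}{1+t\zeta}=1+o(1).
\]
So $m=(r'/r)e^{i\theta_k}$ with $r'/r=1+o(1)$ and $\theta_k=o(1)$. Next,
\[
\Im m=\frac{(1-t^2)\,\sigma_k r}{|1+t\zeta|^2}\,,\qquad
1-|m|^2=\frac{(1-t^2)(1-r^2)}{|1+t\zeta|^2}\,.
\]
Dividing the first equation by the second gives the identity
\[
\sin\theta_k=\sigma_k\cdot\frac{r+r'}{2r'}\cdot\frac{2(r-r')}{1-r^2}\,.
\]
The middle factor is $1+o(1)$, and $1-x^2=(1+o(1))(1-r^2)$ for $r'\le x\le r$.
Therefore
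\[
\theta_k=(1+o(1))\,\sigma_k\int_{r'}^{r}\frac{2\,dx}{1-x^2}
=(\sigma_k+o(1))\bigl(\rho(w_{k-1})-\rho(w_k)\bigr).
\]
The differences $\rho(w_{k-1})-\rho(w_k)$ are positive and add up to at most
$\rho(z_0)$. Summing over $k$ thus proves \eqref{eq:sum}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disk}}

Both sets contain $0$, and both equal $\{0\}$ if $z_0=0$. So let $z_0\ne0$.

\medskip\noindent
\emph{The inclusion $\subseteq$.}
Let $f\in\U$ and $z:=f(z_0)$, so that $z\ne0$. For each $s$, factor $f$ as in
Lemma \ref{lem:factor}(b). Since $g'(0)\ge s^2$, Montel's theorem and the Schwarz
lemma show that $g$ tends to the identity as $s\to1$. Apply Lemma \ref{lem:sum}
with $w_0:=g(z_0)$. Then $w_n=z$, and $|\sigma_k|\le1$ gives
\[
|\Arg(z/w_0)|\le\rho(w_0)-\rho(z)+o(1),
\]
where $\Arg$ is the principal argument. As $s\to1$ we have $w_0\to z_0$, and
hence $|\Arg(z/z_0)|\le\rho(z_0)-\rho(z)$. This is the required inequality, with
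$\varphi=\arg z_0+\Arg(z/z_0)$.

\medskip\noindent
\emph{The inclusion $\supseteq$.}
Let $z=|z|e^{i\varphi}\ne0$ satisfy the inequality of the theorem. If
$|z|=|z_0|$, then $z=z_0$ is attained by the identity. Otherwise $|z|<|z_0|$, and
\[
\varphi-\arg z_0=\sigma\bigl(\rho(z_0)-\rho(z)\bigr)
\quad\text{for some }\sigma\in[-1,1].
\]
For $s$ close to $1$, start at $w_0:=sz_0$ and choose $\kappa_1,\kappa_2,\dots$
successively so that every $\sigma_k$ equals $\sigma$. Each step multiplies
$|w_k|$ by at most $\max_{|\zeta|\le|z_0|}|T_t(\zeta)|<1$, so there is an
$n\ge1$ with $|w_n|\le|z|<|w_{n-1}|$. Since $w_n/w_{n-1}=1+o(1)$, we have
$|w_n|\to|z|$ as $s\to1$. The sum in \eqref{eq:sum} telescopes to
$\sigma(\rho(w_0)-\rho(w_n))$, which tends to $\varphi-\arg z_0$. Hence
$w_n\to z$.

By Lemma \ref{lem:factor}(a), the map
\[
f_s(w):=(B_{\kappa_n}\circ\dots\circ B_{\kappa_1})(sw)
\]
belongs to $\U$, and $f_s(z_0)=w_n$. By Montel's theorem, $f_s$ converges
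locally uniformly along some sequence $s\to1$. The limit $f:\D\to\D$ satisfies
$f(0)=0$, $f'(0)\ge0$ and $f(z_0)=z\ne0$. It is not constant, so it is univalent
by Hurwitz's theorem. Thus $z\in\V(z_0)$. \qed

\section{Proofs: the upper half-plane}\label{sec:half}

The inclusion $\subseteq$ in Theorem \ref{thm:half} is a case of Julia's lemma,
whose usual proof we recall. For $g\in\U_\infty$, $z\in\Ha$ and $y>0$, the
Schwarz--Pick lemma gives
\[
\frac{|g(z)-g(iy)|^2}{\Im g(z)\,\Im g(iy)}\le\frac{|z-iy|^2}{y\,\Im z}\,.
\]
Dividing by $y$ and letting $y\to\infty$, we get $\Im g(z)\ge\Im z$. If equality
holds at $z_0$, then $g(z)-z$ is constant by the open mapping theorem, and the
normalization forces $g(z_0)=z_0$.

Conversely, $z_0$ is attained by the identity. For $u\in\R$ and $c>0$ consider
the vertical slit map
\[
g(z):=u+\sqrt{(z-u)^2-c}\,,
\]
with the root taken in $\Ha$. It is holomorphic and injective on $\Ha$, because
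$z\mapsto(z-u)^2-c$ maps $\Ha$ injectively into $\C\setminus[0,\infty)$. Also
$|g(z)-z|=c/|g(z)+z-2u|\le c/\Im z$, so $g\in\U_\infty$. For $w\in\Ha$, the
equation $g(z_0)=w$ is equivalent to
\[
(w-z_0)(2u-w-z_0)=c .
\]
If $\Im w>\Im z_0$, put $\mu:=\Im(w+z_0)/\Im(w-z_0)>0$. Then
\[
u:=\tfrac12\bigl(w+z_0+\mu\,\overline{(w-z_0)}\bigr),\qquad
c:=\mu\,|w-z_0|^2
\]
satisfy $u\in\R$ and $c>0$, and they solve this equation. This proves Theorem
\ref{thm:half}. \qed

\end{document}
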